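\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Prism}{\Delta}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\et}{\mathrm{\acute{e}t}}

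\begin{document}

\title[Rank one lifts and prismatic cohomology]{Rank one lifts and the comparison theorems for prismatic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the comparison theorem of Bhatt and Scholze for the prismatic cohomology of a smooth formal scheme over an arbitrary bounded prism $(A,I)$. All parts are read off from one functorial \v{C}ech--Alexander complex, on which Frobenius is divisible by $I^m$ in degree $m$. This divisibility takes the place of derived prismatic cohomology, quasisyntomic descent and the Nygaard filtration.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. Bhatt and Scholze proved that prismatic cohomology specializes to crystalline, Hodge, de Rham and \'etale cohomology \cite[Theorem 1.8]{BS}. We reprove their theorem by a direct calculation, built on the following notion.

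\begin{definition}
Let $(B,I)$ be a prism and $t\in B/I$. A \emph{rank one lift} of $t$ is a preimage $x\in B$ of $t$ with $\delta(x)=0$.
\end{definition}

Rank one lifts exist locally in the flat topology. They are not unique, but the difference between two of them is strongly constrained.

\begin{lemma}[Lemma~\ref{Key}]
Suppose that $I=(\xi)$, and that $x$ and $x+\xi y$ both have rank one. Then $\phi(\delta^j y)\in \xi B$ for all $j\geq 0$.
\end{lemma}

We use this in two ways. Modulo $\xi$ it reads $(\delta^jy)^p+p\,\delta^{j+1}y=0$. These are the relations of a divided power algebra, and the Hodge--Tate comparison follows. Next, consider the \v{C}ech nerve of the universal family of rank one lifts. Its normalized $m$-cochains are built from products of at least $m$ elements $\delta^jy$, so its normalized complex $N$ satisfies
\begin{equation}\label{Div}
\phi(N^m)\subset I^mN^m.
\end{equation}
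Thus Frobenius lands in the d\'ecalage subcomplex $\eta_IN\subset N$. Modulo $(p,I)$, the resulting map $\phi_A^*N\to\eta_IN$ is the inverse Cartier operator up to units, so it is an isomorphism in the derived category. The de Rham and crystalline comparisons and the bound on the image of Frobenius then follow quickly. The full statement is as follows.

\begin{theorem}[Bhatt--Scholze]\label{Main}
Let $(A,I)$ be a bounded prism and $X$ a smooth qcqs $p$-adic formal scheme over $\ol A=A/I$. Consider the commutative algebra $R\Gamma_\Prism(X/A)=R\Gamma((X/A)_\Prism,\cO_\Prism)$ in $D(A)$, with its $\phi_A$-linear endomorphism $\phi$.
\begin{enumerate}
\item \emph{Crystalline comparison (Theorem~\ref{Crys}).} For $I=(p)$, we have a canonical $\phi$-equivariant isomorphism of commutative algebras
\[R\Gamma_\crys(X/A)\cong R\Gamma_\Prism(X/A)\hot^L_{A,\phi_A}A.\]
\item \emph{Hodge--Tate comparison (Theorem~\ref{HT}).} For $X=\Spf R$, we have canonical isomorphisms of $R$-modules
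\[\Omega^i_{R/\ol A}\{-i\}\cong H^i(R\Gamma_\Prism(X/A)\otimes^L_A\ol A).\]
\item \emph{de Rham comparison (Corollary~\ref{dR}).} We have a canonical isomorphism of commutative algebras
\[R\Gamma_{\mathrm{dR}}(X/\ol A)\cong R\Gamma_\Prism(X/A)\hot^L_{A,\phi_A}\ol A.\]
It is induced by an isomorphism between sheaves of commutative differential graded algebras that canonically compute the two sides.
\item \emph{\'Etale comparison (Theorem~\ref{Etale}).} Suppose that $A$ is perfect, and let $X_\eta$ be the (pre-)adic generic fibre of $X$ over $\mathbf Q_p$. For all $n$, we have a canonical isomorphism of commutative algebras
\[R\Gamma_\et(X_\eta,\Z/p^n)\cong\big(R\Gamma_\Prism(X/A)/p^n[\tfrac1I]\big)^{\phi=1}.\]
\item \emph{Base change (Corollary~\ref{BC}).} If $(A,I)\to(A',I')$ is a map of bounded prisms and $X'$ is the base change of $X$ to $A'/I'$, then
\[R\Gamma_\Prism(X/A)\hot^L_AA'\cong R\Gamma_\Prism(X'/A').\]
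\item \emph{Image of Frobenius (Corollary~\ref{Image}).} The map $\phi:\phi_A^*R\Gamma_\Prism(X/A)\to R\Gamma_\Prism(X/A)$ is invertible once $I$ is inverted. If $I=(\xi)$, then on $H^i$ there is a map $V_i$ in the opposite direction with $V_i\phi=\phi V_i=\xi^i$.
\end{enumerate}
If $X$ is proper, then $R\Gamma_\Prism(X/A)$ is a perfect complex (Corollary~\ref{BC}).
\end{theorem}

\begin{remark}[Quasicompactness]
The qcqs hypothesis is implicit in the global formulation of \cite[Theorem 1.8]{BS}. For instance, (5) fails for an infinite disjoint union of points and $\Z_p\to\Z_p\langle x\rangle$. We construct all the isomorphisms functorially on a basis of affine opens, so the sheaf-theoretic versions hold for every smooth $X$.
\end{remark}

\begin{remark}[Earlier proofs]
In \cite{BS}, part (1) comes first, and (2) is deduced from it by several changes of base. Part (6) and the general case of (3) come from the isomorphism $\phi_A^*\Prism\cong L\eta_I\Prism$. That isomorphism is obtained from the Nygaard filtration, by way of derived prismatic cohomology, Andr\'e's flatness lemma and a calculation with $q$-divided powers \cite[\S\S7, 12, 15]{BS}. Part (4) uses perfectoidization and arc-descent.

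Several parts have since been simplified. The stacks of Drinfeld \cite{Dr} and Bhatt--Lurie give conceptual proofs of (1)--(3); see \cite[\S7]{BLb} and the recent survey \cite{Bh26}. These use animated rings, and one must still compare the cohomology of the stack with that of the site. Tian \cite{Ti} computes cohomology modulo $I$ directly on the site. Explicit complexes with Frobenius are available over crystalline prisms \cite{Og} and over prisms that receive a map from the $q$-crystalline prism \cite{Ts}. Over an arbitrary bounded prism, the proofs of (6) known to us all use a Nygaard filtration; see also \cite[\S5]{BLa} and \cite{GL}.

The proof below works with ordinary rings and the given base prism throughout, and quotes no result about prisms. Its inputs are elementary facts on $\delta$-rings, derived completion and descent, together with the Cartier isomorphism. For (4) we also use two foundational facts about perfectoid spaces, stated in \S\ref{sec:Etale}.
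\end{remark}

\begin{remark}[Sources of the ideas]
Calculations of prismatic envelopes like Proposition~\ref{Adjoin} occur in \cite{Ti,Og,Ts,AKN}. Results showing that a smooth $\delta$-lift covers the final object are in \cite{MT,Ti,Og}. Lemma~\ref{Key} is an elementwise form of the fact that the Hodge--Tate stack has stabilizers built from $W[F]\cong\mathbf G_a^\sharp$ \cite{Dr,BLa,BLb}, and \S\ref{sec:HT} is a version of the calculations in \cite{Ti,BLb}. The model for \S\ref{sec:Frob} is the treatment of Frobenius on the de Rham complex by Berthelot--Ogus \cite[\S8]{BO}. Using all units as coordinates to gain functoriality comes from \cite[\S12]{BMS1}. The strategy of \S\ref{sec:Etale} is that of \cite[\S9]{BS} and \cite{MW}.

What we have not found in the literature is the divisibility \eqref{Div} on \v{C}ech cochains, and the resulting proofs of (1), (3) and (6).
\end{remark}

\subsection{Leitfaden}
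Rank one lifts are studied in \S\ref{sec:Rank}, and the complex $N$ is built in \S\ref{sec:Cech}. Its reduction modulo $I$ is computed in \S\ref{sec:HT} and its Frobenius in \S\ref{sec:Frob}. The crystalline and \'etale comparisons occupy \S\ref{sec:Crys} and \S\ref{sec:Etale}.

\subsection{Notation}
All rings are $\Z_{(p)}$-algebras. In a $\delta$-ring, the map $\phi(x)=x^p+p\delta(x)$ commutes with $\delta$, and
\begin{equation}\label{Delta}
\delta(xy)=\phi(x)\delta(y)+\delta(x)y^p,\qquad
\delta(x+y)=\delta(x)+\delta(y)-\sum_{0<i<p}\tfrac1p\tbinom pi x^{p-i}y^i.
\end{equation}
The free $\delta$-$B$-algebra $B\{y\}$ is the polynomial ring on the $\delta^jy$ for $j\geq0$. The Witt vector functor $W$ is right adjoint to the forgetful functor from $\delta$-rings to rings \cite{Joy}.

A bounded prism $(A,I)$ is a derived $(p,I)$-complete $\delta$-ring with an invertible ideal $I$, such that $p\in I+\phi(I)A$ and $A/I$ has bounded $p^\infty$-torsion. We fix one, and put $\m=(p,I)$ and $k=A/\m$. We write $\ol B=B/IB$ and $M\{i\}=M\otimes_{\ol A}(I/I^2)^{\otimes i}$.

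Tensor products with a hat are derived completed, as is the pullback $\phi_A^*$. Differential forms are $p$-completed, and $(-)^{\phi=1}$ is the fibre of $\phi-1$. A complex is \emph{completely flat} if its derived tensor product with any module killed by a power of the ideal of definition lies in degree $0$. A \emph{topological basis} of a module exhibits it as the completion of a free module. We often use derived Nakayama: a map of derived $\m$-complete complexes is an isomorphism if it is so after $-\otimes^L_Ak$ \cite[Tag 0G1U]{St}. As in \cite[Theorem 1.8]{BS}, algebras are taken in the ordinary derived category; see Remark~\ref{Einf} for $E_\infty$-structures.

\section{Rank one lifts}\label{sec:Rank}

In \S\ref{ss:Prelim} we prove the few generalities on prisms that we need, all of which are standard \cite[\S\S2--3]{BS}. The two calculations on which the paper rests are in \S\ref{ss:Calc}.

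\subsection{Preliminaries}\label{ss:Prelim}

\begin{lemma}[Completions]\label{Complete}
Let $J$ be an invertible ideal of a ring $B$, and let $g\in B$ be such that $(B/J)[g^\infty]$ is killed by $g^c$.
\begin{enumerate}
\item The derived $(J,g)$-completion of a complex $M$ is $R\lim_r M\otimes^L_BB/(J,g)^r$.
\item Suppose that $M$ is derived complete and completely flat. Then $M$ is a classically complete module, $J\otimes_BM\to M$ is injective, each $M/J^rM$ is $g$-adically complete, and $(M/JM)[g^\infty]$ is killed by $g^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $B/J^r$ is an iterated extension of invertible $B/J$-modules, so it has bounded $g^\infty$-torsion. Hence the pro-systems $\{\Kos(B/J^r;g^j)\}_j$ and $\{B/(J^r,g^j)\}_j$ are isomorphic \cite[Tag 091X]{St}. This gives (1).

In (2), it follows that $M$ and $M\otimes^LB/J^r$ are the derived limits of the $M\otimes^LB/(J^r,g^j)$, over $(r,j)$ and over $j$ respectively. By flatness, these are systems of modules with surjective transition maps. So both limits are classically complete modules, which proves the first three claims. Finally,
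\[(M/JM)[g^j]=H^{-1}(M\otimes^L_B\Kos(B/J;g^j))=M\otimes_B(B/J)[g^j].\qedhere\]
\end{proof}

In particular, bounded prisms are classically complete. Over a bounded prism, the classical completion of a flat module is completely flat, and a complete and completely flat $\delta$-algebra is again a bounded prism. A $\delta$-structure always extends to the $\m$-adic completion, since \eqref{Delta} gives $\delta(\m^{r+1}B)\subset\m^rB$.

\begin{lemma}[\'Etale algebras]\label{Et}
Let $Q$ be a $\delta$-$A$-algebra and $P$ the classical $\m$-adic completion of an \'etale $Q$-algebra. Then $P$ is uniquely a $\delta$-$Q$-algebra, and every $Q$-algebra map from $P$ to a classically complete $\delta$-$Q$-algebra is a $\delta$-map.
\end{lemma}

\begin{proof}
A $\delta$-structure on a ring $C$ is a section of $W_2(C)\to C$. For complete $C$, this projection is the limit of the maps $W_2(C/\m^r)\to C/\m^r$, which have nilpotent kernels. Both claims follow from the unique lifting property of \'etale maps.
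\end{proof}

\begin{lemma}[Generators]\label{Dist}
If $I=(\xi)$, then $\delta(\xi)$ is a unit. If moreover $\xi=eh$ in a $\delta$-$A$-algebra whose Jacobson radical contains $p$ and $e$, then $h$ is a unit.
\end{lemma}

\begin{proof}
As $p\in(\xi,\phi(\xi))$, we can write $p(1-b\delta(\xi))=\xi a$. Suppose that $\delta(\xi)$ lies in a maximal ideal, which necessarily contains $p$ and $\xi$. Apply $\delta$ to the equation and reduce modulo this ideal. By \eqref{Delta} we get $1=0$, a contradiction. The second claim follows from $\delta(\xi)=\phi(e)\delta(h)+\delta(e)h^p$.
\end{proof}

By Lemmas~\ref{Complete} and \ref{Et}, each completed localization $A[1/f]^\wedge$ is a bounded prism. Applying Lemma~\ref{Dist} locally shows that $I'=IA'$ for every map $(A,I)\to(A',I')$ of bounded prisms.

The objects of $(X/A)_\Prism$ are the bounded prisms $B$ over $A$ with a map $\Spf\ol B\to X$ over $\ol A$. Covers are completely faithfully flat, and $\cO_\Prism(B)=B$. By Lemma~\ref{Complete}, the \v{C}ech complex of $\cO_\Prism$ for a cover $B\to C$ is the limit of the Amitsur complexes of the faithfully flat maps $B/\m^r\to C/\m^r$. It therefore resolves $B$, so $\cO_\Prism$ has no higher cohomology on any object of the site.

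\subsection{Two calculations}\label{ss:Calc}
Call a monomial \emph{restricted} if all its exponents are less than $p$.

\begin{proposition}[Adjoining rank one lifts]\label{Adjoin}
Let $(B,(\xi))$ be a bounded prism and $(b_s)_{s\in S}$ a family in $B$. There is a universal bounded prism $C$ over $B$ equipped with rank one lifts $x_s=b_s+\xi y_s$ of the classes of the $b_s$. The restricted monomials in the $\delta^jy_s$ ($s\in S$, $j\geq0$) form a topological basis of $C$ over $B$. In particular, $B\to C$ is a cover.
\end{proposition}

\begin{proof}
Let $C$ be the classical $(p,\xi)$-adic completion of the quotient of $B\{y_s:s\in S\}$ by the $\delta$-ideal generated by the $\delta(b_s+\xi y_s)$. It suffices to establish the basis. Indeed, $C$ is then a bounded prism by Lemma~\ref{Complete}, and it is universal because bounded prisms over $B$ are classically complete and $\xi$-torsionfree.

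By taking tensor products, we may assume that there is a single element $b$. Put $y_j=\delta^jy$ and $f_j=\delta^j(b+\xi y)$, so the ideal in question is $(f_1,f_2,\dots)$. We claim that
\[f_j=\phi^j(\xi)y_j+h_j\quad\text{with }h_j\in B[y_0,\dots,y_{j-1}].\]
This is clear for $j=0$. If it holds for $j$, then \eqref{Delta} gives
\[f_{j+1}\in\phi^{j+1}(\xi)y_{j+1}+\phi^j(\delta\xi)\,y_j^p+\delta(h_j)+\phi^j(\xi)B[y_0,\dots,y_j],\]
which proves it for $j+1$. Moreover, $\delta(h_j)$ has degree at most $1$ in $y_j$ modulo $p$, because $\delta(uv)\equiv u^p\delta(v)+v^p\delta(u)$. Hence, modulo $(p,\xi)$, the element $f_{j+1}$ is a unit times a monic polynomial of degree $p$ in $y_j$, whose coefficients involve only $y_0,\dots,y_{j-1}$.

Order monomials lexicographically, comparing the variable of highest index first. Modulo $(p,\xi)$, the product $\prod_jy_j^{e_j}f_{j+1}^{a_j}$ has leading term $\prod_jy_j^{e_j+pa_j}$ up to a unit. So these products, for $0\leq e_j<p$ and $a_j\geq0$, form a basis of $B\{y\}$ modulo $(p,\xi)$. As $B\{y\}$ is free, they form a basis modulo every power of $(p,\xi)$. The ideal $(f_1,f_2,\dots)$ is then spanned by the products with some $a_j>0$, and the proposition follows.
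\end{proof}

\begin{lemma}[The difference of two rank one lifts]\label{Key}
Let $(B,(\xi))$ be a bounded prism, and let $x,y\in B$ satisfy $\delta(x)=\delta(x+\xi y)=0$. Write $w:B\to W(\ol B)$ for the $\delta$-map lifting $B\to\ol B$.
\begin{enumerate}
\item We have $\phi(w(y))=0$. Consequently $\phi(\delta^jy)\in\xi B$ for all $j\geq0$.
\item We have $\delta(\xi)\phi(y)\equiv x^{p-1}\xi y \pmod{\xi^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $w$ sends a rank one element to the Teichm\"uller lift of its class, as one sees on ghost components in the universal case. So $w(x)=w(x+\xi y)$, that is, $w(\xi)w(y)=0$. Now $w(\xi)=(0,\delta(\xi),\dots)=V(u)$, and $u$ is a unit because $\delta(\xi)$ is a unit and $\ol B$ is $p$-adically complete. Thus
\[0=V(u)w(y)=V\big(u\,\phi(w(y))\big),\]
whence $\phi(w(y))=0$. Applying $\delta^j$ and projecting to $\ol B$ gives the rest of (1). For (2), expand by \eqref{Delta}:
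\[0=\delta(x+\xi y)\equiv\phi(y)\delta(\xi)+\delta(y)\xi^p-x^{p-1}\xi y\pmod{\xi^2}.\qedhere\]
\end{proof}

\section{A functorial \v{C}ech--Alexander complex}\label{sec:Cech}

In this section we construct the complex $N$, prove \eqref{Div}, and explain how to pass from local to global statements.

\begin{definition}
An affine open $U=\Spf R$ of $X$ is \emph{small} if it lies over an open $\Spf A[1/f]^\wedge$ on which $I$ is principal, and there are units $t_1,\dots,t_n\in R$ whose differentials form a basis of $\Omega^1_{R/\ol A}$. We call such units \emph{coordinates}. A \emph{chart} is a family $t=(t_s)_{s\in S}$ of units of $R$ that contains a system of coordinates as a subfamily. The \emph{tautological chart} is the one with $S=R^\times$.
\end{definition}

Small opens form a basis, since a local coordinate $t$ can be replaced by $t+1$. Affine opens of small opens are small. Replacing $A$ by $A[1/f]^\wedge$ does not change the site $(U/A)_\Prism$. It does not change $\phi_A^*$ of its cohomology either, since $\phi(f)\equiv f^p$ modulo $p$. So when checking a statement on a small open, we always assume that $I=(\xi)$. None of the maps that we construct depends on $\xi$.

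\begin{construction}[The prism of a chart]\label{Bt}
Let $t$ be a chart on a small open $U=\Spf R$. Consider the functor on $(U/A)_\Prism$ that sends $C$ to the set of families $(x_s)_{s\in S}$ of rank one lifts to $C$ of the images of the $t_s$. We claim that it is represented by an object $B_t$.

First let $t$ be a system of coordinates. Lift the \'etale $k[x_1,\dots,x_n]$-algebra $R/p$ to an \'etale $A[x_1,\dots,x_n]$-algebra \cite[Tag 04D1]{St}, and let $P$ be its completion. By Lemmas~\ref{Complete} and \ref{Et}, $P$ is a bounded prism with $\delta(x_i)=0$ and $\ol P=R$. Given rank one lifts of the $t_i$ to $C$, \'etaleness gives a unique lift $P\to C$ of $R\to\ol C$ sending the $x_i$ to them. It is a $\delta$-map by Lemma~\ref{Et}. So $B_t=P$.

For a general chart, adjoin the remaining lifts to $P$ by Proposition~\ref{Adjoin}. In all cases $B_t$ is completely flat over $A$.
\end{construction}

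\begin{construction}[The complex]\label{Nt}
By Proposition~\ref{Adjoin}, every object of $(U/A)_\Prism$ has a cover on which the $t_s$ have rank one lifts. Thus $B_t$ covers the final object of the topos. Its \v{C}ech nerve $B_t^\bullet$ exists in the site: $B_t^m$ is the prism of the chart consisting of $m+1$ copies of $t$. Write $x_s^{(0)},\dots,x_s^{(m)}\in B_t^m$ for the universal lifts of $t_s$.

Let $(N_t,\partial)$ be the normalized complex of $B_t^\bullet$, so $N_t^m\subset B_t^m$ is the common kernel of the codegeneracies. It is a differential graded $A$-algebra under the cup product, and $\phi$ acts on it. Since $\cO_\Prism$ is acyclic on objects,
\[N_t\cong R\Gamma_\Prism(U/A),\]
compatibly with products and $\phi$. By the universal property, all of this is functorial in $(A,R,t)$. In particular, an inclusion of charts induces a quasi-isomorphism. We write $N(U)$ for the complex of the tautological chart. It is strictly functorial in $U$.
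\end{construction}

\begin{proposition}[Divisibility of Frobenius]\label{Basis}
For $1\leq l\leq m$, put $y_{s,l}=(x_s^{(l)}-x_s^{(l-1)})/\xi\in B_t^m$.
\begin{enumerate}
\item The restricted monomials in the $\delta^jy_{s,l}$ form a topological basis of $B_t^m$ over $B_t$, which acts through the vertex $0$. Those involving every index $l\in\{1,\dots,m\}$ form a topological basis of $N_t^m$.
\item We have $\phi(N_t^m)\subset I^mN_t^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The prism $B_t^l$ is obtained from $B_t^{l-1}$ by Proposition~\ref{Adjoin} with $b_s=x_s^{(l-1)}$. This gives the first basis. The codegeneracy that identifies $x_s^{(l)}$ with $x_s^{(l-1)}$ is $B_t$-linear. It kills the basis elements involving $l$, and sends the others to distinct basis elements. This gives the second basis.

Each element of the second basis is a product of at least $m$ factors $\delta^jy_{s,l}$, so $\phi$ sends it into $\xi^mB_t^m$ by Lemma~\ref{Key}. This ideal is closed by Lemma~\ref{Complete}, so it contains $\phi(N_t^m)$. Since $N_t^m$ is a $\phi$-stable direct summand of $B_t^m$, part (2) follows.
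\end{proof}

Let $K$ be a presheaf of complexes of $A$-modules in degrees $\geq0$ on the small opens of $X$. Write $R\Gamma(-,K)$ for the hypercohomology of its sheafification. Say that $K$ \emph{satisfies descent} if, for each finite cover of a small $U$ by small opens, $K(U)$ maps quasi-isomorphically to the alternating \v{C}ech complex. For example, $N$ computes the derived sections of the pushforward of $\cO_\Prism$ to the Zariski site. So it satisfies descent, and $R\Gamma(X,N)=R\Gamma_\Prism(X/A)$.

\begin{lemma}[Globalization]\label{Glue}
Suppose that $K$ satisfies descent.
\begin{enumerate}
\item We have $K(U)\cong R\Gamma(U,K)$ for small $U$.
\item Let $A\to A'$ be a ring map to a bounded prism. Let $K\to K'$ be a semilinear map to a presheaf of complexes of $A'$-modules in degrees $\geq0$, inducing $K(U)\hot^L_AA'\cong K'(U)$ for all small $U$. Then $R\Gamma(X,K)\hot^L_AA'\cong R\Gamma(X,K')$.
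\end{enumerate}
\end{lemma}

\begin{proof}
The cone of the map in (1) is bounded below, satisfies descent, and has locally trivial cohomology. Descent makes its lowest nonzero cohomology presheaf separated, hence zero. So the cone vanishes.

Completed base change is exact, and the alternating \v{C}ech complexes have finitely many columns. So in (2) the presheaf $K'$ also satisfies descent. By (1), the claim holds for small opens. Mayer--Vietoris extends it first to their quasicompact opens and then to $X$.
\end{proof}

\section{The Hodge--Tate comparison and base change}\label{sec:HT}

We now identify $B_t^\bullet/I$ with a cosimplicial divided power algebra that is defined over $\Z_{(p)}$. We begin with the properties of that algebra.

For a finite free $\Z_{(p)}$-module $L$, let $\Gamma(L)=\bigoplus_j\Gamma^j(L)$ be its divided power algebra. The endomorphism that kills all $\Gamma^j(L)$ with $j>0$ lifts Frobenius. It makes $\Gamma(L)$ a $\delta$-ring, functorially in $L$.

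\begin{lemma}[Divided powers]\label{Gamma}
Let $Y_1,\dots,Y_n$ be a basis of $L$. The restricted monomials in the $\delta^jY_i$ form a basis of $\Gamma(L)$. For any $\delta$-ring $C$, a linear map $L\to\ker(\phi:C\to C)$ extends uniquely to a $\delta$-map $\Gamma(L)\to C$.
\end{lemma}

\begin{proof}
We may take $n=1$. The relations $\phi(\delta^jY)=0$ say that $\delta^{j+1}Y=-(\delta^jY)^p/p$. So $\delta^jY$ is a unit multiple of $\gamma_{p^j}(Y)$, and the restricted monomial $\prod(\delta^jY)^{e_j}$ is a unit multiple of $\gamma_e(Y)$ for $e=\sum e_jp^j$. This gives the basis. The same relations show that the quotient of $\Z_{(p)}\{Y\}$ by the $\delta$-ideal generated by $\phi(Y)$ is spanned by restricted monomials. This quotient therefore maps isomorphically to $\Gamma(L)$.
\end{proof}

Fix $n$, and take symbols $e_i^{(l)}$ for $1\leq i\leq n$ and $0\leq l\leq m$. Let $L^m$ be the span of the differences $e_i^{(l)}-e_i^{(l')}$ in the free $\Z_{(p)}$-module on these symbols. It has the basis $Y_{i,l}=e_i^{(l)}-e_i^{(l-1)}$, and $L^\bullet$ is a cosimplicial module.

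\begin{lemma}[Koszul duality]\label{Koszul}
The cohomology ring of $\Gamma(L^\bullet)$ is the exterior algebra on the classes of the $Y_{i,1}\in L^1$. The normalized complex of $\Gamma^j(L^\bullet)$ is homotopy equivalent to $(\wedge^jL^1)[-j]$.
\end{lemma}

\begin{proof}
The basis $Y_{i,l}$ identifies $\Gamma(L^m)$ with $\Gamma(L^1)^{\otimes m}$, and the complex with the cobar complex of the coalgebra $\Gamma(L^1)$. The graded dual of this coalgebra is a polynomial ring $T$ in $n$ variables. So the cohomology ring is $\operatorname{Ext}^*_T(\Z_{(p)},\Z_{(p)})$, which the Koszul resolution identifies with $\wedge^*L^1$. The normalized complex of $\Gamma^j(L^\bullet)$ consists of finite free modules in degrees $\leq j$ and has free cohomology. It is therefore homotopy equivalent to its cohomology.
\end{proof}

For a chart $t$, consider the graded ring
\[\mathcal H^*=\bigoplus_mH^m(I^mN_t/I^{m+1}N_t)=\bigoplus_mH^m(N_t/I)\{m\}.\]
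It is independent of $t$. The differential $\partial$ induces the Bockstein $\beta:\mathcal H^m\to\mathcal H^{m+1}$, which makes $\mathcal H^*$ a differential graded $\ol A$-algebra. Since $B_t^\bullet/I$ is a cosimplicial $R$-algebra, there is a structure map $R\to\mathcal H^0$.

\begin{theorem}[The Hodge--Tate comparison]\label{HT}
For small $U=\Spf R$, the structure map extends uniquely to an isomorphism of commutative differential graded algebras
\[(\Omega^*_{R/\ol A},d)\cong(\mathcal H^*,\beta).\]
Consequently Theorem~\ref{Main} (2) holds.
\end{theorem}

\begin{proof}
Let $t$ be a system of coordinates. The rule
\[e_i^{(l)}-e_i^{(l')}\mapsto w\big((x_i^{(l)}-x_i^{(l')})/\xi\big)\]
defines a cosimplicial linear map $L^\bullet\to W(B_t^\bullet/\xi)$. Its image is killed by $\phi$, by Lemma~\ref{Key}. Extend it to $\Gamma(L^\bullet)$ by Lemma~\ref{Gamma} and project to $B_t^\bullet/\xi$. We obtain a map of cosimplicial $R$-algebras
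\[(R\otimes\Gamma(L^\bullet))^\wedge_p\to B_t^\bullet/\xi,\qquad\delta^jY_{i,l}\mapsto\delta^jy_{i,l}.\]
It matches the bases of Lemma~\ref{Gamma} and Proposition~\ref{Basis}, so it is an isomorphism. By Lemma~\ref{Koszul}, $H^*(N_t/\xi)$ is the exterior algebra over $R$ on the classes of the $y_{i,1}$.

In particular $\mathcal H^*$ is strictly graded commutative with $p$-complete terms. The universal property of the de Rham complex now gives a unique map $\Omega^*_{R/\ol A}\to\mathcal H^*$. It sends $dt_i$ to the class of $\partial x_i=\xi y_{i,1}$, so it is an isomorphism.

By uniqueness, these isomorphisms are functorial in $(A,U)$. Hence the cohomology sheaves of $N/I$ are the vector bundles $\Omega^i_{X/\ol A}\{-i\}$. These have no higher cohomology on any affine open, which gives Theorem~\ref{Main} (2).
\end{proof}

The complex $N_t/I=N_t\otimes^L_A\ol A$ thus has bounded and $p$-completely flat cohomology. So for any $\ol A$-algebra $k'$ killed by $p$,
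\begin{equation}\label{Fibre}
H^*(N_t\otimes^L_Ak')=H^*(N_t/I)\otimes_{\ol A}k'.
\end{equation}

\begin{corollary}[Base change and finiteness]\label{BC}
Theorem~\ref{Main} (5) holds. If $X$ is proper, then $R\Gamma_\Prism(X/A)$ is perfect.
\end{corollary}

\begin{proof}
Let $U=\Spf R$ be small, with base change $U'$, and put $k'=A'/(p,I')$. Apply $-\otimes^L_{A'}k'$ to $N(U)\hot^L_AA'\to N(U')$. By \eqref{Fibre} and Theorem~\ref{HT}, the induced map on $H^i$ is the identity of $\Omega^i_{R/\ol A}\{-i\}\otimes_{\ol A}k'$. Derived Nakayama and Lemma~\ref{Glue} give (5).

For proper $X$, the complex $R\Gamma_\Prism(X/A)\otimes^L_Ak$ has a finite filtration whose graded pieces are the perfect complexes $R\Gamma(X_k,\Omega^i_{X_k/k})\{-i\}[-i]$. Perfectness lifts to $A=\lim A/\m^r$ by Lemma~\ref{Complete} (1) and \cite[Tag 0CQG]{St}.
\end{proof}

\section{Frobenius and the de Rham comparison}\label{sec:Frob}

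In this section we show that Frobenius identifies $\phi_A^*N$ with the d\'ecalage of $N$, and deduce parts (3) and (6) of Theorem~\ref{Main}.

\begin{construction}[D\'ecalage]
Define a differential graded subalgebra $\eta_IN_t\subset N_t$ by
\[(\eta_IN_t)^m=\{v\in I^mN_t^m:\partial v\in I^{m+1}N_t^{m+1}\}.\]
Its terms are derived complete, being kernels of maps between derived complete modules. Taking classes in $\mathcal H^m$ gives a map of differential graded algebras
\[\pi:\eta_IN_t\to\mathcal H^*\cong\Omega^*_{R/\ol A}.\]
Since $\phi$ commutes with $\partial$, Proposition~\ref{Basis} (2) shows that $\phi(N_t)\subset\eta_IN_t$. Linearizing in the derived category gives a map of algebras $\widetilde\phi:\phi_A^*N_t\to\eta_IN_t$.
\end{construction}

The next lemma is a general property of d\'ecalage \cite[Proposition 6.12]{BMS1}.

\begin{lemma}\label{Eta}
The map $\pi$ induces a quasi-isomorphism $(\eta_IN_t)/I\to\Omega^*_{R/\ol A}$.
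\end{lemma}

\begin{proof}
The map $\pi$ is surjective, with kernel $K^m=\xi^{m+1}N_t^m+\xi^m\partial N_t^{m-1}$. Suppose that $v=\xi^{m+1}a+\xi^m\partial b$ is a cocycle in $K/\xi\eta_IN_t$. Then $\partial a$ is divisible by $\xi$, so $\xi^{m+1}a\in\xi\eta_IN_t$. Hence $v$ is congruent to the coboundary of $\xi^mb\in K^{m-1}$.
\end{proof}

By derived Nakayama, inclusions of charts therefore induce quasi-isomorphisms on $\eta_IN_t$.

\begin{theorem}[Frobenius and d\'ecalage]\label{Leta}
The map $\widetilde\phi:\phi_A^*N_t\to\eta_IN_t$ is an isomorphism in $D(A)$. Consequently $\phi_A^*R\Gamma_\Prism(X/A)\cong R\Gamma(X,\eta_IN)$ as algebras.
\end{theorem}

\begin{proof}
We may assume that $t$ is a system of coordinates, and check the claim after applying $-\otimes^L_Ak$. Put $R_0=R/p$ and $R_0'=R_0\otimes_{k,\phi}k$.

By \eqref{Fibre}, the cohomology of the source is then the exterior algebra over $R_0'$ on the classes $y_{i,1}$. By Lemma~\ref{Eta}, the target is $\Omega^*_{R_0/k}$. The Cartier isomorphism \cite[Theorem 7.2]{Katz} says that its cohomology is the exterior algebra on the classes $t_i^{p-1}dt_i$ over $R_0'$, which acts through the relative Frobenius.

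The map between these two algebras is induced by $\pi\circ\phi$. In degree $0$ it is the relative Frobenius, as $\phi$ lifts Frobenius on $P$. In degree $1$, Lemma~\ref{Key} (2) and $\pi(\xi y_{i,1})=dt_i$ give
\[\pi(\phi(y_{i,1}))=\delta(\xi)^{-1}\,t_i^{p-1}dt_i.\]
So it is an isomorphism. For the global statement, apply Lemma~\ref{Glue} to the $\phi_A$-linear map of presheaves $\phi:N\to\eta_IN$.
\end{proof}

\begin{corollary}[The de Rham comparison]\label{dR}
Theorem~\ref{Main} (3) holds.
\end{corollary}

\begin{proof}
Theorem~\ref{Leta}, Lemma~\ref{Eta} and Theorem~\ref{HT} give isomorphisms of algebras
\[R\Gamma_\Prism(X/A)\hot^L_{A,\phi_A}\ol A\cong R\Gamma(X,(\eta_IN)/I)\cong R\Gamma(X,(\mathcal H^*,\beta))\cong R\Gamma(X,\Omega^*_{X/\ol A}).\]
The last one comes from an isomorphism of sheaves of commutative differential graded algebras.
\end{proof}

\begin{corollary}[The image of Frobenius]\label{Image}
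Theorem~\ref{Main} (6) holds.
\end{corollary}

\begin{proof}
Theorem~\ref{Leta} identifies the linearized Frobenius with the map induced by $\eta_IN\subset N$. For $a\in I^i$, multiplication by $a$ carries $\tau^{\leq i}N$ into $\tau^{\leq i}\eta_IN$, and both composites with the inclusion are multiplication by $a$. Truncation $\tau^{\leq i}$ does not change $H^i(X,-)$. So on $H^i$ we get a map $V_a$ with $V_a\phi=\phi V_a=a$. In particular, $I^i$ kills the kernel and cokernel of $\phi$ on $H^i$. If $I=(\xi)$, take $a=\xi^i$.
\end{proof}

\section{The crystalline comparison}\label{sec:Crys}

Let $I=(p)$ and $\xi=p$. We show that the crystalline \v{C}ech--Alexander complex also maps quasi-isomorphically to $\eta_IN$.

\begin{construction}[The crystalline complex of a chart]
Let $t$ be a chart on a small open $U=\Spf R$. An affine object of the big crystalline site of $R/A$ is a PD thickening $E\to E/J$ over $(A,(p))$, with $p$ nilpotent in $E$, together with a map $R\to E/J$. Consider the functor of families $(x_s)$ of arbitrary lifts of the $t_s$ to $E$.

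With $P$ as in Construction~\ref{Bt}, this functor is pro-represented by the $p$-completed PD polynomial algebra $D_t=P\langle z_s\rangle^\wedge$. Here $s$ runs over the indices other than the chosen coordinates, and $x_s=b_s+z_s$ for a lift $b_s\in P$ of $t_s$. Lifts always exist, so $D_t$ covers the final object. Its \v{C}ech nerve is
\[D_t^m=D_t\langle z_{s,l}:s\in S,\ 1\leq l\leq m\rangle^\wedge,\qquad z_{s,l}=x_s^{(l)}-x_s^{(l-1)}.\]
The normalized complex $M_t$ of $D_t^\bullet$ therefore computes $R\Gamma_\crys(U/A)$; compare \cite[Tag 07JN]{St}, and see \cite[III.4.1.4]{Ber} for the passage between big and small sites. By functoriality, the crystalline Frobenius is induced by the $\phi_A$-linear PD endomorphism of $D_t$ that lifts the Frobenius of $R$ and sends $x_s$ to $x_s^p$.

The ideal $pB_t$ has divided powers. So the universal property gives a functorial map $c:D_t^\bullet\to B_t^\bullet$ preserving the $x_s^{(l)}$, and shows that $c$ commutes with Frobenius.
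\end{construction}

As in Proposition~\ref{Basis}, $M_t^m$ has a topological basis over $D_t$ given by the PD monomials in the $z_{s,l}$ that involve every $l$. Moreover,
\begin{equation}\label{PD}
c(\gamma_j(z_{s,l}))=\frac{p^j}{j!}\,y_{s,l}^j\quad\text{lies in }pB_t^m\text{ for }j\geq1,\text{ and in }p^2B_t^m\text{ for }j\geq2.
\end{equation}
The second claim is clear for $j<p$. For $j\geq p$ it follows from $y_{s,l}^p\equiv\phi(y_{s,l})\equiv0$ modulo $p$. The first claim gives $c(M_t^m)\subset p^mN_t^m$, so $c(M_t)\subset\eta_IN_t$.

\begin{theorem}[The crystalline comparison]\label{Crys}
The map $c:M_t\to\eta_IN_t$ is a quasi-isomorphism. Consequently Theorem~\ref{Main} (1) holds.
\end{theorem}

\begin{proof}
We may assume that $t$ is a system of coordinates. Both complexes have $p$-torsionfree and derived complete terms. By Lemma~\ref{Eta}, it suffices to show that $\pi c:M_t/p\to\Omega^*_{R/k}$ is a quasi-isomorphism. In cochain degree $m$, this map kills the PD monomials of degree $>m$ by \eqref{PD}, and it sends
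\[r\,z_{i_1,1}\cdots z_{i_m,m}\mapsto r\,dt_{i_1}\wedge\dots\wedge dt_{i_m}.\]
So it carries the PD filtration to the filtration by the $\Omega^{\geq j}_{R/k}$. The $j$-th graded piece of $D_t^\bullet/p$ is $R\otimes\Gamma^j(L^\bullet)$. By Lemma~\ref{Koszul}, $\pi c$ is a quasi-isomorphism on each graded piece.

It remains to split the map into summands on which the filtrations are finite. The ring $R$ is free over $R'=R\otimes_{k,\phi}k$ on the restricted monomials $t^a$. The structure maps of $D_t^\bullet/p$ are $R'$-linear, as $p$-th powers vanish on a PD ideal in characteristic $p$. Give $R'$ weight $0$. For restricted $t^a$, give $t^a\gamma_b(z)$ weight $|a|+|b|$, and give $t^a\,dt_{i_1}\wedge\dots\wedge dt_{i_m}$ weight $|a|+m$. The structure maps send each $z_{i,l}$ to a sum of $z$'s, and $t_i$ to $t_i$ plus a sum of $z$'s, so they preserve weights. So do $d$ and $\pi c$. In each weight both filtrations are finite, and the first assertion follows.

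Now use tautological charts, and write $M(U)$ for the resulting complex. The maps
\[M\xrightarrow{\ c\ }\eta_IN\xleftarrow{\ \phi\ }N\]
of presheaves are multiplicative. They commute with Frobenius, which acts on $\eta_IN$ because $\phi(p)=p$. Taking $R\Gamma(X,-)$ and applying Theorem~\ref{Leta} gives Theorem~\ref{Main} (1).
\end{proof}

\begin{remark}[$E_\infty$-structures]\label{Einf}
The following refinement is not needed for Theorem~\ref{Main}. Both $\phi$ and $c$ come from maps $f:E^\bullet\to B_t^\bullet$ of cosimplicial commutative rings. Filter $E^\bullet$ multiplicatively by the ideals $f^{-1}(I^jB_t^\bullet)$. By divisibility, the normalized complex of $\mathrm{gr}^j$ vanishes in degrees $>j$. So the totalization of $E^\bullet$ is a filtered $E_\infty$-algebra that is connective for the Beilinson $t$-structure. Hence $f$ factors canonically through the connective cover of the $I$-adic filtration on $N_t$. That cover is $\eta_IN_t$, and $\pi$ is its truncation to the heart \cite[Theorem 5.4, Proposition 5.8]{BMS2}. Thus the isomorphisms in (1) and (3) respect $E_\infty$-structures.
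\end{remark}

\section{The \'etale comparison}\label{sec:Etale}

Assume that $A$ is perfect. We show that perfecting $B_t^\bullet$ produces the \v{C}ech nerve of a perfectoid cover of the generic fibre, and that this does not change Frobenius fixed points. We use the following facts.

\begin{enumerate}
\item[(P1)] \emph{Tilting} (\cite[\S3.6]{KL}, \cite[\S6.1 and Theorem 6.2.11]{SW}). A complete Tate ring of characteristic $p$ is perfectoid exactly when it is perfect. Perfectoid Tate pairs $(C,C^+)$ are equivalent to perfectoid Tate pairs $(E,E^+)$ of characteristic $p$ together with an ideal of $W(E^+)$ generated by an element $p+[\varpi]\alpha$, where $\varpi$ is a pseudo-uniformizer. Such an element is a nonzerodivisor. Here $E^+=\lim_\phi C^+/p$, and the ideal is the kernel of a surjection $\theta:W(E^+)\to C^+$.
\item[(P2)] \emph{The $v$-topology} (\cite[Propositions 14.7, 14.8 and Lemma 15.6]{Sch}, \cite[Theorems 10.4.2 and 17.1.3]{SW}). For an analytic pre-adic space $Z$ over $\Z_p$, the complex $R\Gamma_\et(Z,\Z/p^n)$ agrees with the cohomology of $\Z/p^n$ on the $v$-site of perfectoid spaces over $Z$. The functor $\cO^\flat:\Spa(C,C^+)\mapsto E$ is a $v$-sheaf with no higher cohomology on affinoid perfectoids.
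\end{enumerate}

We first describe $A$. Suppose that $px=0$. Then $p^p\delta(x)=p^{p-1}(\phi(x)-x^p)=0$, so $0=\delta(xp)=\phi(x)\delta(p)$. As $\delta(p)$ is a unit, $x=0$. Thus $A$ is $p$-torsionfree and $p$-complete with $A/p$ perfect, so $A=W(A/p)$.

Completed localizations of $A$ are again perfect. So on a small open $U=\Spf R$ we may still assume that $I=(\xi)$. Write $\xi=[a]+pu$ with $a\in A/p$. Then $u$ is a unit, since $\delta(\xi)\equiv u^p$ modulo $p$.

\begin{construction}[Prisms and perfectoid spaces]\label{YB}
Let $Y=\Spa(C,C^+)$ be an affinoid perfectoid over $U_\eta$, with tilt $(E,E^+)$. As $A/p$ is perfect, the map $A\to R\to C^+$ lifts uniquely along $\theta$ to a $\delta$-map $A\to W(E^+)$. By Lemma~\ref{Dist}, $\xi$ generates $\ker\theta$. Also $a$ is a pseudo-uniformizer of $E$, because $\theta([a])=-p\theta(u)$. So $W(E^+)$ is an object of $(U/A)_\Prism$.

Conversely, let $B\in(U/A)_\Prism$. Let $D'$ be the $a$-adic completion of $(B/p)_\perf=\colim_\phi B/p$. Put $E_B=D'[1/a]$, and let $E_B^+$ be the integral closure of the image of $D'$. Since $D'$ is perfect, hence reduced, this image is isomorphic as a module to the open ideal $aD'$. So it is complete, and $E_B$ is a perfect complete Tate ring.

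The map $B\to E_B^+$ lifts to a $\delta$-map $B\to W(E_B^+)$. By (P1), the ideal $\xi W(E_B^+)$ defines an untilt $Y_B$ of $\Spa(E_B,E_B^+)$, on which $p$ is invertible. The map $R\to\ol B\to W(E_B^+)/\xi$ makes $Y_B$ a space over $U_\eta$.

For $Y$ as above, $\delta$-$A$-algebra maps $B\to W(E^+)$ correspond to $A/p$-algebra maps $B/p\to E^+$. As $E^+$ is perfect, $a$-adically complete and integrally closed in $E$, these correspond to maps $(E_B,E_B^+)\to(E,E^+)$ over $A/p$. Untilting and imposing compatibility with $R$, we obtain
\begin{equation}\label{Adj}
\{\text{maps }B\to W(E^+)\text{ of objects of }(U/A)_\Prism\}=\operatorname{Hom}_{U_\eta}(Y,Y_B).
\end{equation}
\end{construction}

\begin{theorem}[The \'etale comparison]\label{Etale}
Theorem~\ref{Main} (4) holds.
\end{theorem}

\begin{proof}
Let $t$ be the tautological chart of a small open $U$, and write $B^\bullet=B_t^\bullet$. By \eqref{Adj}, $Y_{B^\bullet}$ is the \v{C}ech nerve of $Y_{B^0}$ in the $v$-site of $U_\eta$, and $Y_{B^0}$ classifies rank one lifts of the $t_s$ to $W(E^+)$. On a pro-finite-\'etale cover of any affinoid perfectoid $Y$, the units $t_s$ acquire compatible systems $t_s^\flat\in E^+$ of $p$-power roots. The $[t_s^\flat]$ are then rank one lifts of the $t_s$. Hence $Y_{B^0}$ covers the final object.

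By (P2), the cosimplicial ring $W_n(E_{B^\bullet})$ therefore computes $R\Gamma_v(U_\eta,W_n(\cO^\flat))$. The Artin--Schreier--Witt sequence identifies $\Z/p^n$ with $W_n(\cO^\flat)^{\phi=1}$. We obtain maps of algebras
\[R\Gamma_\et(U_\eta,\Z/p^n)\xrightarrow{\ \sim\ }\big(\operatorname{Tot}W_n(E_{B^\bullet})\big)^{\phi=1}\longleftarrow\big(\operatorname{Tot}B^\bullet/p^n[\tfrac1I]\big)^{\phi=1},\]
functorially in $U$. The term on the right is $(N(U)/p^n[1/I])^{\phi=1}$.

We claim that the second map is an isomorphism already in each cosimplicial degree. The ring $A/p$ is reduced, so it has bounded $a^\infty$-torsion. Apply Lemma~\ref{Complete} to the $A$-module $B^m$ with $J=(p)$ and $g=\xi$. It shows that $B^m$ is $p$-torsionfree and that $B^m/p$ is $a$-adically complete. Filtering by powers of $p$ reduces the claim to $n=1$, which is Lemma~\ref{Perf} below.

Finally, the functor $(-/p^n[1/I])^{\phi=1}$ is exact. So the isomorphism passes from small opens to $X$ by Mayer--Vietoris, as in Lemma~\ref{Glue}.
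\end{proof}

It remains to prove the following variant of \cite[Lemma 9.2]{BS}.

\begin{lemma}[Fixed points and perfection]\label{Perf}
Let $D$ be an $\mathbf F_p$-algebra that is $a$-adically complete for some $a\in D$. Let $D'$ be the $a$-adic completion of $D_\perf$. Then $D[1/a]^{\phi=1}\to D'[1/a]^{\phi=1}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Frobenius acts as the identity on the kernel and cokernel of $\phi-1$. So passing to the colimit gives $D[1/a]^{\phi=1}\cong D_\perf[1/a]^{\phi=1}$.

By completeness, $1-\phi$ is bijective on $aD'$ and on each $a^{p^r}D$, with inverse $\sum_j\phi^j$. It is thus also bijective on $aD_\perf=\colim_ra^{p^r}D$. For a reduced $D$-algebra $Q$, the ideal $aQ$ embeds in $Q[1/a]$, with quotient $\colim_r aQ/a^{r}Q$ along multiplication by $a$. This quotient is the same for $Q=D_\perf$ and $Q=D'$. Hence $D_\perf[1/a]^{\phi=1}\cong D'[1/a]^{\phi=1}$.
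\end{proof}

\end{document}
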